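\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\HS}{\mathrm{HS}}

\title[Sums of Hecke Eigenvalues of Arbitrary Length]{The Second Moment of Sums of Hecke Eigenvalues of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Hecke cusp form \(f\) of weight \(k\) and level one, let \(\cS(x,f)=\sum_{x<n\leq 2x}\lambda_f(n)\). Carmichael evaluated the second moment of these sums over \(f\) in two ranges of \(x\), both below \(k^{12/5}\). We treat sums of unrestricted length: for every \(X\geq k\), an asymptotic formula holds for almost all \(x\) in the interval \([X,X+X^{1/2}k^{-1}\log^{100}X]\). The exceptional set cannot be removed, and we show that its density, as \(X\to\infty\), lies between \(e^{-Ck^2}\) and \(e^{-ck^2}\). There are no exceptions up to \(k^{4-\epsilon}\), and none to the lower bound up to \(k^{6-\epsilon}\).
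\end{abstract}

\maketitle

\section{Introduction}

Partial sums of the Fourier coefficients of a cusp form are close relatives of the error terms in the divisor and circle problems, with the advantage that one can average over the form. Let \(\mathcal B_k\) be the set of Hecke eigenforms
\[f(z)=\sum_{n\geq1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\qquad \lambda_f(1)=1,\]
in the space of cusp forms of even weight \(k\) for \(\mathrm{SL}_2(\mathbb Z)\). The sums and the harmonic average that concern us are
\[\cS(x,f)=\sum_{x<n\leq2x}\lambda_f(n),\qquad \langle g(f)\rangle=\sum_{f\in\mathcal B_k}\omega(f)g(f),\qquad \omega(f)=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|_{\mathrm{Pet}}^2}.\]
Carmichael \cite[Theorem 1.2]{C1} proved that if \(x\to\infty\) with \(k\) and \(x=o(k^2/\log^6k)\), then
\begin{equation}\label{carm}
\langle \cS(x,f)^2\rangle\sim x+\frac{(-1)^{k/2}}{2\pi}L\Big(\frac{k}{4\pi x}\Big)k,
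\end{equation}
where \(L\) is an explicit function supported on \([1,2]\). In \cite{C2} he obtained a formula of a different shape for \(k^2/(8\pi^2)\leq x\leq k^{12/5-\epsilon}\).

Our aim is to dispense with any upper bound on \(x\). In view of (\ref{carm}) we take \(x\geq k\). The main term is
\begin{equation}\label{Mdef}
\cM(x)=\sum_{n\geq1}W_n(x)^2,\quad\text{where}\quad W_n(x)=2\pi(-1)^{k/2}\int_x^{2x}J_{k-1}(4\pi\sqrt{ny})\,dy.
\end{equation}
We will see that \(\cM(x)\sim x\) for \(k\leq x=o(k^2/\log^6k)\), and that \(\cM(x)\asymp x^{1/2}\) for \(x\geq k^{2+\epsilon}\). In the range of \cite{C2}, it differs from the oscillating main term found there by \(\cO(1)\).

\begin{theorem}\label{thmmain}
Let \(X\geq k\) be arbitrary, and let \(X^{1/2}k^{-1}\log^{100}X\leq Y\leq X\). Then, uniformly in \(X\) and \(Y\),
\[\frac1Y\int_X^{X+Y}\Big|\frac{\langle\cS(x,f)^2\rangle}{\cM(x)}-1\Big|\,dx=o(1)\qquad\text{as }k\to\infty.\]
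\end{theorem}

Theorem \ref{thmprecise} supplies an error term. Thus \(\langle\cS(x,f)^2\rangle\sim\cM(x)\) for almost all \(x\) in \emph{every} interval of the stated length. Over long intervals we can determine how rare the exceptions are, up to the constant in the exponent.

\begin{theorem}\label{thmdensity}
For each \(\delta>0\) there are constants \(C>c>0\) such that, if \(k\geq k_0(\delta)\) and \(X\geq X_0(k,\delta)\), then
\[e^{-Ck^2}\leq\frac1X\operatorname{meas}\Big\{x\in[X,2X]:\Big|\frac{\langle\cS(x,f)^2\rangle}{\cM(x)}-1\Big|>\delta\Big\}\leq e^{-ck^2}.\]
\end{theorem}

In particular, the asymptotic formula does not hold for all \(x\). We also record what our estimates give for an individual \(x\). Part (i) covers the transition at \(x\asymp k^2\), which was left open in \cite{C1,C2}.

\begin{theorem}\label{thmpoint}
Let \(\epsilon>0\).
\begin{enumerate}[label=(\roman*)]
\item If \(k\leq x\leq k^4\), then
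\[\langle\cS(x,f)^2\rangle^{1/2}=\cM(x)^{1/2}+\cO(x^{1/3+\epsilon}k^{-1/3}).\]
Moreover, \(\langle\cS(x,f)^2\rangle\sim\cM(x)\) for \(k\leq x\leq k^{4-\epsilon}\).
\item If \(k\leq x=o(k^6/\log^4k)\), then \(\langle\cS(x,f)^2\rangle\geq(1-o(1))\cM(x)\). If \(k^2\leq x\leq k^6\), then
\[\langle\cS(x,f)\rangle=W_1(x)+\cO\big((1+x^{1/2}k^{-3/2})\log k\big).\]
\end{enumerate}
\end{theorem}

For a fixed form, it follows from work of Chandrasekharan and Narasimhan \cite{CN} that
\[\int_0^X\Big|\sum_{n\leq x}\lambda_f(n)\Big|^2dx=c_fX^{3/2}+\cO_f(X^{1+\epsilon});\]
see also \cite{HKLW}. This is informative on intervals longer than \(X^{1/2}\), where the oscillations of the main term average out. Up to logarithms, the intervals in Theorem \ref{thmmain} are shorter than \(X^{1/2}\) by a factor \(k\), the size of the family. On that scale the oscillations remain visible: if \(X\geq k^3\) and \(Y=o(X^{1/2})\), then (\ref{frozen}) lets us replace \(\cM(x)\) by the single value \(\cM(X)\).

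There is a natural obstacle to shortening the intervals further. Suppose Theorem \ref{thmmain} held with \(X=k^A\) and \(Y=X^{1/2}k^{-1-\delta}\), for some \(A>6\) and \(\delta>0\). Since \(\omega(f)\gg k^{-1-\epsilon}\), each \(f\) would satisfy \(\int_X^{X+Y}\cS(x,f)^2dx\ll X^{1+\epsilon}k^{-\delta}\). Deligne's bound would then give
\[\cS(X,f)\ll X^\epsilon\big((X/k^{\delta})^{1/3}+k^{1/2}X^{1/4}\big),\]
a power saving over the classical bound \(X^{1/3}\) (see \cite{HI} and \cite[Theorem 1.1]{C2}). We do not prove the asymptotic formula for every \(x\) up to an arbitrary power of \(k\); beyond \(k^6\) this meets the same obstacle.

That some exceptional \(x\) exist for each large \(k\) already follows from \(\Omega\)-results for a single form, such as those of Hafner and Ivi\'c \cite{HI}. The content of Theorem \ref{thmdensity} is the size of the exceptional set in terms of \(k\). In a different direction, Xu and Zheng \cite{XZ} bound the moments below the second for \(x\leq k\), and Hamdan, Leung and Wong \cite{HLW} do so in the level aspect.

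As in \cite{C1,C2}, we begin with Vorono\"i summation and extract the main term with the Petersson formula. We use that formula only for dual frequencies \(n\leq k/100\). The large sieve controls the frequencies up to about \(k^2\), and the difficulty lies beyond this point. There, the average over \(x\) reduces the problem to a large sieve inequality for short intervals of frequencies, which is needed only on average over the interval. We prove such an inequality (Lemma \ref{lsmean}) by assembling the Rankin--Selberg \(L\)-functions \(L(s,f\times g)\) into a matrix. Its pole contributes a multiple of the identity, which is small in operator norm, and we estimate the remainder in Hilbert--Schmidt norm. For one fixed form, mean square estimates of this kind are familiar (see Ivi\'c \cite{Ivic}). The proof of Theorem \ref{thmdensity} combines the large sieve with the random model introduced by Heath-Brown \cite{HB} for the divisor problem.

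\begin{remark}
Section \ref{secprelim} collects the basic formulae and bounds \(\cM(x)\) from below. Section \ref{secls} contains the large sieve inequalities. Theorems \ref{thmmain}, \ref{thmdensity} and \ref{thmpoint} are proved in Sections \ref{secmain}, \ref{secdensity} and \ref{secpoint}; the last of these is independent of the other two. The facts we need about Bessel functions are in Appendix \ref{app}.
\end{remark}

\section{Preliminaries}\label{secprelim}

\subsection{Notation}
The weight \(k\) is always large and even, and
\[\kappa=k-1,\qquad K=k/100,\qquad e(z)=e^{2\pi iz}.\]
Implied constants may depend on \(\epsilon\); any other dependence is indicated.

Let \(\cH\) be the space of functions on \(\mathcal B_k\), with inner product \((F,G)=\langle F\overline G\rangle\) and norm \(\|\cdot\|\). We write \(\lambda(n)\) and \(\cS(x)\) for the vectors \(f\mapsto\lambda_f(n)\) and \(f\mapsto\cS(x,f)\), so the second moment is \(\|\cS(x)\|^2\). Since \(\langle1\rangle\ll1\), Deligne's bound \(|\lambda_f(n)|\leq d(n)\) gives \(\|\lambda(n)\|\ll d(n)\). Finally, set
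\[\cS_N(x)=\sum_{n\leq N}W_n(x)\lambda(n),\qquad \cD_N(x)=\cS_{2N}(x)-\cS_N(x).\]

\subsection{The Petersson Trace Formula}
With \(S(m,n;c)\) the Kloosterman sum, we have \cite[Theorem 3.6]{Iw}
\begin{equation}\label{pet}
(\lambda(m),\lambda(n))=\delta_{mn}+2\pi(-1)^{k/2}\sum_{c\geq1}\frac{S(m,n;c)}{c}J_\kappa\Big(\frac{4\pi\sqrt{mn}}c\Big).
\end{equation}
For \(m,n\leq K\) the sum over \(c\) is \(\cO(k^2e^{-k})\), by (\ref{Jsmall}). Hence for any complex numbers \(a_n\),
\begin{equation}\label{orth}
\Big\|\sum_{n\leq K}a_n\lambda(n)\Big\|^2=(1+\cO(e^{-k/2}))\sum_{n\leq K}|a_n|^2.
\end{equation}
By (\ref{Wasymp}), \(W_n(x)\ll x^{1/4}n^{-3/4}\) whenever \(nx\geq k^2/100\). Therefore
\begin{equation}\label{head}
\cM(x)\ll x^{1/2}\quad\text{and}\quad\|\cS_K(x)\|^2=\cM(x)+\cO(x^{1/2}k^{-1/2})\qquad(x\geq k^2).
\end{equation}

\subsection{A Vorono\"i Summation Formula}
Fix a smooth function \(\phi\geq0\), supported in \([0,1]\) and of integral \(1\). For a function \(G\) and \(h>0\), write \(G^h(x)=\int G(x+hu)\phi(u)du\).

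\begin{lemma}\label{voronoi}
Let \(x\geq k\), \(x^{-3}\leq h\leq x^{1/2}\) and \(N\geq x^\epsilon(k^2/x+x/h^2)\). Then
\[\|\cS^h(x)-\cS_N^h(x)\|\ll x^{-10}.\]
\end{lemma}

\begin{proof}
We have \(\cS^h(x)=\sum_nw(n/x)\lambda(n)\), where \(w(t)\) is the integral of \(\phi(u)\) over those \(u\) with \(x+hu<xt\leq2x+2hu\). This \(w\) is smooth and supported in \([1,3]\), with \(w^{(j)}\ll_j(x/h)^j\). The Vorono\"i formula \cite[p.~83]{IK} states that
\[\sum_{n\geq1}w(n/x)\lambda(n)=2\pi(-1)^{k/2}\sum_{n\geq1}\lambda(n)\int_0^\infty w(y/x)J_\kappa(4\pi\sqrt{ny})dy,\]
and the right side equals \(\sum_nW_n^h(x)\lambda(n)\). Integrating by parts using \((z^{\nu}J_\nu)'=z^\nu J_{\nu-1}\), as in \cite[Lemma 2.4]{C1}, gives
\[W_n^h(x)\ll_Ax\Big(\frac{k^2+x^2/h^2}{nx}\Big)^{A}\]
for every integer \(A\geq0\). So the terms \(n>N\) are negligible.
\end{proof}

\subsection{The Size of the Main Term}
The lower bound \(x^{1/2-o(1)}\) is given in \cite[Theorem 1.3]{C2} in the range considered there. We need a bound with no loss for large \(x\).

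\begin{lemma}\label{size}
For \(x\geq k\) and \(\epsilon>0\), we have \(\cM(x)\gg x^{1/2}\min(1,x/k^{2+\epsilon})^{3/2}\).
\end{lemma}

\begin{proof}
Let \(n_0=\lceil k^{2+\epsilon}/x\rceil\) and \(z_j=2^j\cdot4\pi\sqrt{n_0x}\). Summing (\ref{Wint}) over \(n=2^in_0\) with \(0\leq i<2j\) shows that \(\int_{z_0}^{z_j}zJ_\kappa(z)dz\ll4^jn_0\cM(x)^{1/2}\). By Lemma \ref{intlemma}, it follows that
\begin{equation}\label{sinsmall}
\sin\vartheta(z_j)\ll2^{-j/2}+4^jn_0z_0^{-1/2}\cM(x)^{1/2},
\end{equation}
where \(\vartheta\) is the phase (\ref{phase}). Put \(r=\lceil1/\epsilon\rceil\). For \(z\geq z_0\geq k^{1+\epsilon/2}\), Taylor expansion in \(\kappa/z\) gives
\[\vartheta(z)=z-\frac{(2\kappa+1)\pi}4+\sum_{i=1}^rc_i\kappa^{2i}z^{1-2i}+\cO(k^{-\epsilon/2})\]
with absolute constants \(c_i\). Define integers \(b_l\) by \(\sum_lb_lT^l=(T-2)\prod_{i=1}^r(2^{2i-1}T-1)\). This polynomial vanishes at \(2\) and at each \(2^{1-2i}\), and its value at \(1\) is odd. Hence \(\sum_lb_l\vartheta(z_{j+l})\) is within \(\cO(k^{-\epsilon/2})\) of an odd multiple of \(\pi/4\). So for every \(j\geq0\),
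\[\frac12\leq\sum_l|b_l||\sin\vartheta(z_{j+l})|\ll2^{-j/2}+4^jn_0z_0^{-1/2}\cM(x)^{1/2},\]
by (\ref{sinsmall}). Taking \(j\) large in terms of \(\epsilon\), we find \(\cM(x)\gg z_0n_0^{-2}\asymp x^{1/2}n_0^{-3/2}\).
\end{proof}

\section{The Large Sieve in Short Intervals}\label{secls}

Let \(\Pi_n\) be the positive semidefinite operator \(F\mapsto(F,\lambda(n))\lambda(n)\) on \(\cH\). For \(y>0\) and \(R\geq1\), let \(\cL(y,R)\) be the operator norm of \(\sum_{y\leq n\leq y+y/R}\Pi_n\). By duality, it is the best constant in each of the inequalities
\[\sum_n|(F,\lambda(n))|^2\leq\cL(y,R)\|F\|^2,\qquad\Big\|\sum_na_n\lambda(n)\Big\|^2\leq\cL(y,R)\sum_n|a_n|^2,\]
where \(n\) runs over \([y,y+y/R]\). Our first bound comes from the classical unfolding argument (compare \cite[Lemma 2.6]{HLW} in the level aspect).

\begin{lemma}\label{lspoint}
For \(y>0\) and \(1\leq R\leq k^{1/2}\), we have
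\[\cL(y,R)\ll1+\Big(\frac yk\Big)^{1/2}+\frac y{kR^{1/2}}.\]
In particular, \(\cL(y,1)\ll1+y/k\).
\end{lemma}

\begin{proof}
Given \(F\in\cH\), consider the cusp form \(\Phi=\sum_f\omega(f)F(f)f\). Its Fourier coefficients are \((F,\lambda(n))n^{\kappa/2}\), and \(\|\Phi\|_{\mathrm{Pet}}^2=(4\pi)^{-\kappa}\Gamma(\kappa)\|F\|^2\). Put
\[v_1=\frac{\kappa}{4\pi y(1+1/R)},\qquad v_2=\frac{\kappa(1+1/R)}{4\pi y}.\]
Parseval's identity gives
\begin{equation}\label{parseval}
\int_{v_1}^{v_2}\int_0^1|\Phi(u+iv)|^2v^{k-2}dudv=(4\pi)^{-\kappa}\sum_{n\geq1}|(F,\lambda(n))|^2\int_{4\pi nv_1}^{4\pi nv_2}e^{-t}t^{\kappa-1}dt.
\end{equation}
If \(y\leq n\leq y+y/R\), the last range of integration contains \([\kappa,\kappa+\sqrt\kappa/2]\), so the integral is \(\gg\Gamma(\kappa)\) by Stirling's formula.

The left side of (\ref{parseval}) is at most \(\|\Phi\|_{\mathrm{Pet}}^2\) times the maximum, over \(z=u+iv\) with \(v\geq\sqrt3/2\), of the number of coprime pairs \((c,d)\) such that
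\[Bv\leq(cu+d)^2+c^2v^2\leq Bv(1+1/R)^2,\qquad\text{where }B=1/v_2\ll y/k.\]
At most two of these pairs have \(c=0\). The others have \(1\leq|c|\leq2(B/v)^{1/2}\). For each such \(c\), the number \((cu+d)^2\) lies in an interval of length at most \(3Bv/R\), which leaves \(\cO(1+(Bv/R)^{1/2})\) choices of \(d\). The total is \(\cO(1+B^{1/2}+BR^{-1/2})\).
\end{proof}

The next lemma is the key to Theorem \ref{thmmain}.

\begin{lemma}\label{lsmean}
For \(N\geq k\) and \(1\leq R\leq N\), we have
\[\frac1N\int_{N/2}^{2N}\cL(y,R)\,dy\ll\frac N{kR}+\Big(\frac NR+kR+R^2\Big)^{1/2}\log^9N.\]
\end{lemma}

Define \(C_n=\sum_{\ell^2m=n}\Pi_m\) and \(P_M(s)=\sum_{M\leq n<2M}C_nn^{s-1}\). We first bound these Dirichlet polynomials in the Hilbert--Schmidt norm.

\begin{lemma}\label{hs}
For \(M,T\geq1\) and \(\sigma=\pm1/2\), we have
\[\int_{-T}^T\|P_M(\sigma+it)\|_\HS^2\,dt\ll M^{2\sigma-1}\big(T+M\min(1,T/k)\big)\log^{15}2M.\]
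\end{lemma}

\begin{proof}
Since \(\|\Pi_m\|_\HS=\|\lambda(m)\|^2\), we have \(\|C_n\|_\HS\ll\sum_{\ell^2m=n}d(m)^2=d_4(n)\). Apply the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} to each matrix entry. This bounds the integral by \(\cO(M^{2\sigma-1}(T+M)\log^{15}2M)\), which suffices if \(T\geq k\).

For \(T<k\) we use \(\operatorname{tr}(\Pi_m\Pi_{m'})=(\lambda(m),\lambda(m'))^2\). With \(m,m'\) running over \([M/\ell^2,2M/\ell^2)\), Lemma \ref{lspoint} shows
\begin{align*}
\Big\|\sum_m(\ell^2m)^{s-1}\Pi_m\Big\|_\HS^2&\ll M^{2\sigma-2}\sum_m\sum_{m'}(\lambda(m),\lambda(m'))^2\\
&\ll M^{2\sigma-2}\Big(1+\frac Mk\Big)\sum_md(m)^2\ll\frac{M^{2\sigma-1}}{\ell^2}\Big(1+\frac Mk\Big)\log^32M.
\end{align*}
Taking square roots and summing over \(\ell\leq\sqrt{2M}\) gives \(\|P_M(s)\|_\HS^2\ll M^{2\sigma-1}(1+M/k)\log^52M\). Now integrate over \(t\).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lsmean}]
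Let \(\mathbf L(s)=\sum_nC_nn^{-s}\). In the orthonormal basis \(\omega(f)^{-1/2}1_{\{f\}}\) of \(\cH\), its entries are
\[\sqrt{\omega(f)\omega(g)}\,L(s,f\times g),\qquad\text{where }L(s,f\times g)=\zeta(2s)\sum_{n\geq1}\frac{\lambda_f(n)\lambda_g(n)}{n^s}.\]
By Rankin--Selberg theory \cite[Chapter 13]{Iw}, \(L(s,f\times g)\) is entire for \(f\neq g\). For \(f=g\) its only pole is a simple one at \(s=1\), of residue \(2\pi^2/(\kappa\omega(f))\). So the residue of \(\mathbf L\) is \(2\pi^2/\kappa\) times the identity. Also \(\mathbf L\) has polynomial growth in vertical strips, and
\[\mathbf L(s)=\chi(s)\mathbf L(1-s),\qquad\chi(s)=(2\pi)^{4s-2}\frac{\Gamma(1-s)\Gamma(k-s)}{\Gamma(s)\Gamma(k-1+s)}.\]
The function \(\chi\) is holomorphic for \(\Re s<1\). The relation \(\Gamma(z+1)=z\Gamma(z)\) shows
\begin{equation}\label{chibound}
|\chi(\sigma+it)|\leq\big((1+t^2)(k^2+t^2)\big)^{1/2-\sigma}\qquad(\sigma=\pm1/2).
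\end{equation}

Let \(w(u)=\exp(-R^2\log^2u)\), whose Mellin transform is \(\tilde w(s)=\sqrt\pi R^{-1}\exp(s^2/(4R^2))\). We have \(w\gg1\) on \([1,1+1/R]\), and \(C_n-\Pi_n\) is positive semidefinite. So \(\cL(y,R)\) is bounded by a constant times the operator norm of
\[\sum_{n\geq1}w(n/y)C_n=\frac1{2\pi i}\int_{(2)}\tilde w(s)y^s\mathbf L(s)ds.\]
Move the contour to \(\Re s=-1/2\), apply the functional equation, and split the absolutely convergent series \(\mathbf L(1-s)\) dyadically. This yields
\begin{equation}\label{Lsplit}
\cL(y,R)\ll\frac y{kR}+\sum_{M=1,2,4,\ldots}\|E_M(y)\|_\HS,\qquad E_M(y)=\frac1{2\pi i}\int_{(\sigma)}\tilde w(s)y^s\chi(s)P_M(s)ds.
\end{equation}
In each \(E_M\) we are free to take either \(\sigma=-1/2\) or \(\sigma=1/2\).

Put \(M_0=R^2(k^2+R^2)/N\) and \(\mu=\min(1,R/k)\). By Plancherel's theorem, (\ref{chibound}), Lemma \ref{hs} and the bound \(\tilde w(s)\ll R^{-1}e^{-t^2/(4R^2)}\),
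\begin{align*}
\frac1N\int_{N/2}^{2N}\|E_M(y)\|_\HS^2dy&\ll N^{2\sigma}\int_{-\infty}^\infty|\tilde w(s)\chi(s)|^2\|P_M(s)\|_\HS^2dt\\
&\ll\frac N{R^2}\Big(\frac{M_0}M\Big)^{1-2\sigma}(R+\mu M)\log^{15}2M.
\end{align*}
Take \(\sigma=1/2\) for the \(\cO(\log N)\) values \(M\leq M_0\). Take \(\sigma=-1/2\) for the rest, so that their contributions decay geometrically. By Cauchy--Schwarz, the average over \(y\) of the sum in (\ref{Lsplit}) is
\[\ll\Big(\frac NR+\frac{N\mu M_0}{R^2}\Big)^{1/2}\log^9N.\]
Finally, \(N\mu M_0/R^2=(k^2+R^2)\min(1,R/k)\ll kR+R^2\).
\end{proof}

\section{The Second Moment: Proof of Theorem \ref{thmmain}}\label{secmain}

The main case of Theorem \ref{thmmain} follows from this quantitative statement.

\begin{theorem}\label{thmprecise}
Let \(X\geq k^2\) and \(Y=UX^{1/2}/k\), where \(1\leq U\leq k^{1/2}\). Then
\[\frac1Y\int_X^{X+Y}\big|\langle\cS(x,f)^2\rangle-\cM(x)\big|\,dx\ll X^{1/2}U^{-1/2}\log^{11}X.\]
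\end{theorem}

We also need longer intervals when \(X\) is very large. Throughout this section we therefore assume that
\[X\geq k^2,\qquad U\geq1,\qquad Y=UX^{1/2}/k\leq X,\qquad\text{and either }U\leq k^{1/2}\text{ or }X\geq k^5.\]
Put \(\tau_0=U/k=YX^{-1/2}\). In both cases \(\tau_0\leq Xk^{-5/2}\). For a function \(G\) with values in \(\cH\) or \(\mathbb C\), write \([G]^2=Y^{-1}\int_X^{X+2Y}\|G(x)\|^2dx\).

\subsection{The Dyadic Pieces}

\begin{lemma}\label{dyadic}
Let \(K\leq N\leq X^8\).
\begin{enumerate}[label=(\roman*)]
\item We have \([\cD_N]^2\ll X^{1/2}(N^{-1/2}+k/U)\log^3N\).
\item If \(U\leq k^{1/2}\) and \(F\in\cH\), then \([(\cD_N,F)]^2\ll X^{1/2}U^{-1}\|F\|^2\).
\item If \(U\leq k^{1/2}\), then \([\cD_N]^2\ll X^{1/2}U^{-1/2}\log^9X\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(\sqrt x=\sqrt X+\tau\), so that \(0\leq\tau\leq\tau_0\). Since \(\vartheta'(z)=1+\cO(\kappa^2/z^2)\), for \(j=1,2\) we have
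\[\vartheta(4\pi\sqrt{jnx})=\vartheta(4\pi\sqrt{jnX})+4\pi\sqrt{jn}\,\tau+\cO\Big(\frac{\tau_0k^2}{X\sqrt n}\Big),\]
and the error is \(\cO((kn)^{-1/2})\). For \(n>K\), the amplitude in (\ref{Idef}) is \(\sqrt{2z/\pi}\) up to a relative error of the same size. So (\ref{Wasymp}) gives
\[W_n(x)=x^{1/4}n^{-3/4}\sum_{j=1,2}\sum_\pm a_n^{j,\pm}e(\pm2\sqrt{jn}\,\tau)+\cO(X^{1/4}k^{-1/2}n^{-5/4}),\]
with \(a_n^{j,\pm}\ll1\) independent of \(\tau\). The error terms contribute \(\cO(X^{1/4}k^{-1/2}N^{-1/4}\log N)\) to \(\|\cD_N(x)\|\), which is acceptable in all three parts.

Apart from a factor \(X^{1/2}\), it remains to bound
\[\mathcal J=\frac1{\tau_0}\int_{-\tau_0}^{\tau_0}\Big\|\sum_{N<n\leq2N}v_ne(2\sqrt{jn}\,\tau)\Big\|^2d\tau.\]
Here \(v_n=a_nn^{-3/4}\lambda(n)\) in parts (i) and (iii), and \(v_n=a_nn^{-3/4}(\lambda(n),F)\) in part (ii), with \(a_n\ll1\). Set
\[R=\tau_0\sqrt N=U\sqrt N/k.\]
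Suppose \(R\geq1\). Gallagher's lemma \cite[Lemma 1]{Ga}, applied to each coordinate, shows
\[\mathcal J\ll\tau_0\int_{-\infty}^\infty\Big\|\sum_{\nu<2\sqrt{jn}\leq\nu+1/(10\tau_0)}v_n\Big\|^2d\nu,\]
where \(n\) is still restricted to \((N,2N]\). Substituting \(\nu=2\sqrt{jy}\), we obtain
\begin{equation}\label{gall}
\mathcal J\ll\frac RN\int_{N/2}^{2N}\Big\|\sum_{n\in\mathcal I(y)}v_n\Big\|^2dy
\end{equation}
for certain intervals \(\mathcal I(y)\subset[y,y+y/R]\cap(N,2N]\). By Cauchy--Schwarz,
\[\mathcal J\ll\Big(1+\frac NR\Big)\sum_n\|v_n\|^2=\Big(1+\frac{k\sqrt N}U\Big)\sum_n\|v_n\|^2,\]
and this bound is trivially true if \(R<1\). In part (i) the last sum is \(\cO(N^{-1/2}\log^3N)\). In part (ii) it is \(\cO(N^{-1/2}k^{-1}\|F\|^2)\), by Lemma \ref{lspoint}. This proves both parts.

Now consider part (iii). If \(R<1\), Lemma \ref{lspoint} gives \(\mathcal J\ll\sqrt N/k=R/U\leq1/U\). If \(R\geq1\), then \(R\leq N\), so \(\mathcal I(y)\) contains \(\cO(N/R)\) integers, and (\ref{gall}) gives
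\[\mathcal J\ll N^{-1/2}\cdot\frac1N\int_{N/2}^{2N}\cL(y,R)dy.\]
When \(N\leq k^2\) we have \(R\leq U\leq k^{1/2}\), and Lemma \ref{lspoint} shows \(\mathcal J\ll k^{-1/2}+R^{1/2}/U\ll U^{-1/2}\). When \(N>k^2\) we have \(R>U\), and Lemma \ref{lsmean} shows
\[\mathcal J\ll\frac1U+\Big(\frac1R+\frac U{\sqrt N}+\frac{U^2}{k^2}\Big)^{1/2}\log^9N\ll U^{-1/2}\log^9X.\qedhere\]
\end{proof}

\subsection{Summing the Pieces}

\begin{lemma}\label{tail}
Let \(N_*=2^JK\leq X\), where \(J\geq0\) is an integer. Then
\begin{equation}\label{tail1}
\frac1Y\int_X^{X+Y}\|\cS-\cS_{N_*}\|^2dx\ll X^{1/2}\Big(\frac{\log^3N_*}{N_*^{1/2}}+\frac kU\log^5X\Big).
\end{equation}
If \(U\leq k^{1/2}\), then for every \(F\in\cH\) we also have
\begin{align}
\frac1Y\int_X^{X+Y}|(\cS-\cS_K,F)|^2dx&\ll X^{1/2}U^{-1}\|F\|^2\log^2X,\label{tail2}\\
\frac1Y\int_X^{X+Y}\|\cS-\cS_K\|^2dx&\ll X^{1/2}U^{-1/2}\log^{11}X.\label{tail3}
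\end{align}
\end{lemma}

\begin{proof}
Take \(h=X^{-3}\). Then \(\cS(x)=\cS^h(x)\) unless \([x,x+h]\) meets \(\frac12\mathbb Z\). As \(Y\geq1\), this happens on a subset of \([X,X+Y]\) of measure \(\cO(hY)\), and there \(\|\cS-\cS^h\|\ll X^\epsilon\). Since \(W_n'\ll1\), we also have \(\|\cS_{N_*}-\cS_{N_*}^h\|\ll X^{-1}\). Hence Lemma \ref{voronoi} shows
\[\cS-\cS_{N_*}=\sum_{\substack{N=2^iN_*\leq X^8\\ i\geq0}}\cD_N^h+E,\qquad\text{where }\frac1Y\int_X^{X+Y}\|E\|^2dx\ll X^{-2}.\]
By Minkowski's inequality, the mean square of \(\cD_N^h\) over \([X,X+Y]\) is at most \([\cD_N]^2\), and likewise for \((\cD_N^h,F)\). There are \(\cO(\log X)\) values of \(N\). The three bounds now follow from the triangle inequality and the three parts of Lemma \ref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprecise}]
For \(X\leq x\leq X+Y\), (\ref{Jbound}) gives \(W_n'(x)\ll(nX)^{-1/4}\). Together with (\ref{Wasymp}), this shows that for any \(Y\leq X\),
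\begin{equation}\label{frozen}
\sum_{n\geq1}(W_n(x)-W_n(X))^2\ll X^{1/2}\sum_{n\geq1}\min(n^{-3/2},\tau_0^2n^{-1/2})\ll X^{1/2}\tau_0.
\end{equation}
Here \(\tau_0\leq1/U\), so (\ref{orth}) gives \(\|\cS_K(x)-\cS_K(X)\|\ll X^{1/4}U^{-1/2}\). Put \(\mathcal T=\cS-\cS_K\). By (\ref{head}),
\begin{multline*}
\|\cS(x)\|^2-\cM(x)=\|\mathcal T(x)\|^2+2(\mathcal T(x),\cS_K(X))\\
+2(\mathcal T(x),\cS_K(x)-\cS_K(X))+\cO(X^{1/2}k^{-1/2}).
\end{multline*}
We average absolute values over \(x\). The first term is bounded by (\ref{tail3}). In the second, \(\cS_K(X)\) is a fixed vector of norm \(\cO(X^{1/4})\), so (\ref{tail2}) and Cauchy--Schwarz give \(\cO(X^{1/2}U^{-1/2}\log X)\). The third contributes \(\cO(X^{1/2}U^{-3/4}\log^6X)\), by (\ref{tail3}) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
If \(X\leq k^3\), apply part (i) of Theorem \ref{thmpoint}. If \(X>k^3\), then \(\cM(x)\asymp X^{1/2}\) on \([X,X+Y]\), by (\ref{head}) and Lemma \ref{size}. It then suffices to show that \(|\|\cS(x)\|^2-\cM(x)|\) has mean \(o(X^{1/2})\).

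Suppose first that \(\log X\leq k^{1/50}\). Cover \([X,X+Y]\) by consecutive intervals as in Theorem \ref{thmprecise}, each with \(U=\log^{24}X\leq k^{1/2}\), of total length at most \(2Y\). The mean is \(\cO(X^{1/2}/\log X)\).

Suppose instead that \(\log X>k^{1/50}\). Then \(X\geq k^5\), and \(U=kYX^{-1/2}\geq k\log^{50}X\). By (\ref{tail1}) with \(N_*=K\), the mean of \(\|\cS-\cS_K\|^2\) is \(o(X^{1/2})\). The result follows from (\ref{head}) and Cauchy--Schwarz.
\end{proof}

\section{The Exceptional Set: Proof of Theorem \ref{thmdensity}}\label{secdensity}

In this section \(q\) always denotes a squarefree positive integer. Let \(\theta_q\) be independent random variables, uniform on \(\mathbb R/2\pi\mathbb Z\). Choose \(N_*=2^JK\) in \([e^{k^3},2e^{k^3})\), and define
\[\xi_{qa^2}=\sin\Big(a\theta_q+\frac\pi4\Big),\qquad w_n=\frac{2^{1/4}\xi_{2n}-\xi_n}{\pi\sqrt2\,n^{3/4}},\qquad Z=\sum_{K<n\leq N_*}w_n\lambda(n).\]

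\begin{lemma}\label{model}
For each \(V>0\) there are \(C>c>0\) such that, for \(k\geq k_0(V)\),
\[e^{-Ck^2}\leq\mathbb P(\|Z\|>V)\leq\mathbb P(\|Z\|\geq V)\leq e^{-ck^2}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmdensity}, assuming Lemma \ref{model}]
Fix \(k\) and let \(X\to\infty\). By (\ref{tail1}) with \(Y=X\), we have \(\|\cS(x)-\cS_{N_*}(x)\|\leq x^{1/4}/k\) for all but a proportion \(e^{-k^3/3}\) of \(x\in[X,2X]\).

Let \(Z(x)\) be the value of \(Z\) at \(\theta_q=4\pi\sqrt{qx}\). As \(z\to\infty\) we have \(\sin\vartheta(z)=(-1)^{k/2}\sin(z+\pi/4)+o(1)\). Hence (\ref{Wasymp}) gives
\[x^{-1/4}(\cS_{N_*}(x)-\cS_K(x))=Z(x)+o(1).\]
The numbers \(\sqrt q\) are linearly independent over \(\mathbb Q\). So by Weyl's criterion, the points \((4\pi\sqrt{qx})_{q\leq2N_*}\) with \(x\in[X,2X]\) become equidistributed on the torus.

Recall that \(\|\cS_K(x)\|^2=(1+\cO(k^{-1/2}))\cM(x)\) and \(\cM(x)\asymp x^{1/2}\). Thus there are \(V_2>V_1>0\), depending only on \(\delta\), with the following property. Outside the set discarded above, \(x\) is exceptional if \(\|Z(x)\|>V_2\), and is not exceptional if \(\|Z(x)\|<V_1\). Apply equidistribution to the open set \(\{\|Z\|>V_2\}\) and the closed set \(\{\|Z\|\geq V_1\}\). Lemma \ref{model} completes the proof, since \(e^{-k^3/3}\) is negligible beside \(e^{-Ck^2}\).
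\end{proof}

\subsection{Proof of Lemma \ref{model}: the Upper Bound}
If \(b=\gcd(q,a)\), then \(\lambda_f(qa^2)=\lambda_f(q/b)\lambda_f(ba^2)\). For each \(b\mid a\), apply Lemma \ref{lspoint} to the vector \(\lambda(ba^2)F\), whose norm is at most \(d(a^3)\|F\|\). This gives
\begin{equation}\label{lssquare}
\sum_{Q<q\leq2Q}|(F,\lambda(qa^2))|^2\ll a^{1/5}\Big(1+\frac Qk\Big)\|F\|^2.
\end{equation}
Fix a small \(\eta>0\) and let \(Q_0=\eta^4k^2\). Write \(Z=Z_1+Z_2\), where \(Z_1\) contains the terms \(n=qa^2\) with \(q\leq Q_0\).

By the dual of (\ref{lssquare}), the terms with \(a\) fixed and \(Q<q\leq2Q\) have a sum of norm
\[\ll a^{-7/5}\big(Q^{-1/4}+Q^{1/4}k^{-1/2}\big).\]
Only \(Q\gg\max(1,K/a^2)\) can occur. So for every value of the \(\theta_q\),
\[\|Z_1\|\ll\sum_{a\geq1}a^{-7/5}\big((a^2/K)^{1/10}+\eta\big)\ll k^{-1/10}+\eta.\]

Next, let \(F\in\cH\) be a real unit vector. Split \((Z_2,F)\) into the part involving \(\xi_n\) and the part involving \(\xi_{2n}\). Each is a sum over \(q>Q_0\) of independent variables of mean zero, bounded in absolute value by
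\[b_q=\sum_{a\geq1}(qa^2)^{-3/4}|(F,\lambda(qa^2))|.\]
Minkowski's inequality and (\ref{lssquare}) give \(\sum_{q>Q_0}b_q^2\ll Q_0^{-1/2}k^{-1}=\eta^{-2}k^{-2}\). By Hoeffding's inequality,
\[\mathbb P(|(Z_2,F)|\geq\eta)\leq4\exp(-c_0\eta^4k^2)\]
for an absolute \(c_0>0\). Since \(\dim\cH\leq k\), the real unit sphere has a \(\frac12\)-net of size at most \(5^k\). Hence \(\|Z_2\|\leq2\eta\) except with probability at most \(4\cdot5^k\exp(-c_0\eta^4k^2)\). Taking \(\eta\) to be a small multiple of \(\min(1,V)\) proves the upper bound.

\subsection{Proof of Lemma \ref{model}: the Lower Bound}
Fix \(T\geq4\), and let \(\mathcal A\) be the set of odd squarefree \(q\) with \(2k\leq4\pi\sqrt q\leq Tk\). Write \(g(q)=(\lambda(q),\lambda(1))\). We claim that for \(k\geq k_0(T)\),
\begin{equation}\label{claim}
\sum_{q\in\mathcal A}q^{-3/4}|g(q)|\gg\log T,
\end{equation}
with an absolute implied constant.

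Put \(z=4\pi\sqrt q\), and insert (\ref{pet}) into \(\sum_{q\in\mathcal A}q^{-3/4}g(q)\cos\vartheta(z)\). The terms \(c>4T\) are negligible by (\ref{Jsmall}). For each \(c\leq4T\) we must evaluate
\begin{equation}\label{csum}
\sum_{q\in\mathcal A}S(q,1;c)q^{-3/4}J_\kappa(z/c)\cos\vartheta(z).
\end{equation}
Fix a small \(\eta>0\). By (\ref{Jsmall}) and (\ref{Jbound}), the \(q\) with \(z/c\leq(1+\eta)k\) contribute \(\cO_T(\eta^{3/4})+o(1)\). For the other \(q\) we use (\ref{Jasymp}). Up to \(o(1)\), their contribution is
\[\frac1{\sqrt{2\pi}}\sum_\pm\sum_{\substack{q\in\mathcal A\\ z/c>(1+\eta)k}}S(q,1;c)\,q^{-3/4}\Big(\frac{z^2}{c^2}-\kappa^2\Big)^{-1/4}\cos\big(\vartheta(z)\pm\vartheta(z/c)\big).\]
When \(c=1\) and the sign is negative, the phase vanishes and the sum is \(\gg\sum_{q\in\mathcal A}1/q\gg\log T\).

In every other case, the derivative of the phase in \(z\) lies in \([1/3,2]\). Allowing constants to depend on \(T\) and \(\eta\), its first two derivatives in \(q\) are therefore \(\asymp k^{-1}\) and \(\cO(k^{-3})\), while the smooth amplitude has size and total variation \(\cO(k^{-2})\). Thus the sum over any fixed arithmetic progression, on which the Kloosterman sum is constant, is \(\cO(k^{-1})\): compare it with an integral and integrate by parts. Replacing ``squarefree'' by the periodic condition ``not divisible by \(p^2\) for any prime \(p\leq D\)'' costs \(\cO(1/D)\). So these cases contribute \(o(1)\) as \(k\to\infty\). Choosing \(\eta\) small in terms of \(T\) completes the evaluation of (\ref{csum}), and (\ref{claim}) follows.

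Now let \(\varepsilon_q\) be the sign of \(g(q)\). Let \(\mathbb P'\) be the probability measure whose density with respect to \(\mathbb P\) is the Riesz product \(\prod_{q\in\mathcal A}(1-\varepsilon_q\xi_q)\). Under \(\mathbb P'\) the \(\theta_q\) are still independent. The mean of \(\xi_n\) is \(-\varepsilon_n/2\) if \(n\in\mathcal A\), and is zero otherwise. As \(\mathcal A\) consists of odd numbers, \((Z,\lambda(1))\) has mean
\[\frac1{2\pi\sqrt2}\sum_{q\in\mathcal A}q^{-3/4}|g(q)|\gg\log T.\]
By independence, its variance is \(\ll\sum_q\big(\sum_a(qa^2)^{-3/4}d(qa^2)\big)^2\ll1\). If \(T\) is large in terms of \(V\), Chebyshev's inequality gives \(\mathbb P'(\|Z\|>V)\geq1/2\). The density is at most \(2^{|\mathcal A|}\), and \(|\mathcal A|\leq T^2k^2\). Hence \(\mathbb P(\|Z\|>V)\geq2^{-T^2k^2-1}\). \qed

\section{Individual Lengths: Proof of Theorem \ref{thmpoint}}\label{secpoint}

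\begin{proof}[Proof of part (i)]
Take \(h=(x/k)^{1/3}\) and \(N=2x^{1/3+\epsilon}k^{2/3}\). By Deligne's bound and Lemma \ref{voronoi}, \(\|\cS(x)-\cS_N^h(x)\|\ll hx^\epsilon\). For \(n>K\) we have \(W_n^h(x)\ll x^{1/4}n^{-3/4}\), by (\ref{Wasymp}). Applying Lemma \ref{lspoint} to dyadic ranges of \(n\), we obtain
\[\|\cS_N^h(x)-\cS_K^h(x)\|\ll x^{1/4}N^{1/4}k^{-1/2}\ll hx^\epsilon.\]
For \(y\geq k\), (\ref{Jbound}) shows
\[\sum_{n\leq K}J_\kappa(4\pi\sqrt{ny})^2\ll k^{-2/3}+\sum_{1\leq j\leq K}(jy)^{-1/2}\ll1.\]
So \(\|\cS_K'(y)\|\ll1\) by (\ref{orth}), and hence \(\|\cS_K^h(x)-\cS_K(x)\|\ll h\). Finally \(\sum_{n>K}W_n(x)^2\ll(x/k)^{1/2}\leq h^2\), so (\ref{orth}) gives \(\|\cS_K(x)\|=\cM(x)^{1/2}+\cO(h)\). This proves the first assertion.

For \(k^{9/5}\leq x\leq k^{4-\epsilon}\), the first assertion and Lemma \ref{size}, both applied with a smaller \(\epsilon\), show that the error is \(o(\cM(x)^{1/2})\). For \(k\leq x=o(k^2/\log^6k)\), the error is \(o(x^{1/2})\) and (\ref{carm}) gives \(\|\cS(x)\|^2\sim x\), whence \(\cM(x)\sim x\).
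\end{proof}

\begin{proof}[Proof of part (ii)]
We show that for \(k^2\leq x\leq k^6\) and \(m\leq k\),
\begin{equation}\label{twisted}
(\cS(x),\lambda(m))=W_m(x)+\cO\big((1+\sqrt{mx}\,k^{-3/2})\log k\big).
\end{equation}
Let \(G_c(y)=J_\kappa(4\pi\sqrt{my}/c)\), \(C=16\pi\sqrt{2mx}/k\) and \(\beta=\sqrt{m/x}\leq x^{-1/4}\). By (\ref{pet}) and (\ref{Jsmall}), the left side of (\ref{twisted}) is
\[2\pi(-1)^{k/2}\sum_{c\leq C}\frac1c\sum_{x<n\leq2x}S(m,n;c)G_c(n)+\cO(1).\]
Every derivative of \(J_\kappa\) is bounded by \(1\), so \(G_c^{(j)}(y)\ll_j(\beta/c)^j\) for \(y\asymp x\) and \(c\leq C\). By Euler--Maclaurin summation, the term \(c=1\) is \(W_m(x)+\cO(1)\).

For \(c\geq2\), open the Kloosterman sum. If \(1\leq|a|\leq c/2\), then summing by parts five times gives
\[\sum_{x<n\leq2x}G_c(n)e\Big(\frac{an}c\Big)\ll\frac c{|a|}\big(|G_c(x)|+|G_c(2x)|+\beta\big)+x\beta^5.\]
Since \(x\beta^5\leq\beta\) and \(C\beta\ll1\), the terms \(c\geq2\) contribute
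\[\ll\Big(1+\sum_{c\leq C}\big(|G_c(x)|+|G_c(2x)|\big)\Big)\log k.\]
For \(y\in\{x,2x\}\), put \(c_*=4\pi\sqrt{my}/\kappa\asymp C\). Then (\ref{Jbound}) gives \(G_c(y)\ll\min(1,k^{-1/2}C^{1/4}|c-c_*|^{-1/4})\). So the last sum is \(\cO(1+Ck^{-1/2})\), which proves (\ref{twisted}). The case \(m=1\) is the stated first moment.

For the lower bound we may assume \(x\geq k^3\), by part (i), so that \(\cM(x)\asymp x^{1/2}\). Fix \(M\). If \(x=o(k^6/\log^4k)\), then by (\ref{twisted}) and (\ref{orth}), both \((\cS(x),\cS_M(x))\) and \(\|\cS_M(x)\|^2\) equal
\[\sum_{m\leq M}W_m(x)^2+o(x^{1/2})=\big(1+\cO(M^{-1/2})+o(1)\big)\cM(x).\]
Apply Cauchy--Schwarz and let \(M\to\infty\).
\end{proof}

\appendix

\section{The Bessel Functions}\label{app}

For \(z>\kappa\), define
\begin{equation}\label{phase}
\vartheta(z)=\sqrt{z^2-\kappa^2}+\kappa\arcsin\frac\kappa z-\frac{(2\kappa+1)\pi}4,\qquad\text{so that}\quad\vartheta'(z)=\frac{\sqrt{z^2-\kappa^2}}z.
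\end{equation}
We use the following standard estimates, which go back to Langer, Rankin and Olver. They are collected in \cite[Lemma A.2 and its proof]{C1} and \cite[Lemma 2.1]{C2}. First,
\begin{equation}\label{Jsmall}
J_\kappa(z)\ll z^2e^{-k}\quad(0\leq z\leq k/4),\qquad J_\kappa(z)\ll e^{-\sqrt\kappa}\quad(0\leq z\leq k-k^{5/6}).
\end{equation}
Secondly, for all \(z>0\),
\begin{equation}\label{Jbound}
J_\kappa(z)\ll\min\big(k^{-1/3},|z^2-\kappa^2|^{-1/4}\big).
\end{equation}
Thirdly, for \(z\geq\kappa+\kappa^{1/3}\),
\begin{equation}\label{Jasymp}
\sqrt{\frac\pi2}J_\kappa(z)=\frac{\cos\vartheta(z)}{(z^2-\kappa^2)^{1/4}}+\Big(\frac18+\frac{5\kappa^2}{24(z^2-\kappa^2)}\Big)\frac{\sin\vartheta(z)}{(z^2-\kappa^2)^{3/4}}+\cO\Big(\frac{z^4}{(z^2-\kappa^2)^{13/4}}\Big).
\end{equation}
The next calculation is essentially that of \cite[Section 4]{C2}.

\begin{lemma}\label{intlemma}
For \(5\kappa/4\leq\alpha\leq\beta\), we have \(\int_\alpha^\beta zJ_\kappa(z)dz=I(\beta)-I(\alpha)+\cO(\alpha^{-1/2})\), where
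\begin{equation}\label{Idef}
I(z)=\sqrt{\frac2\pi}\,z^2(z^2-\kappa^2)^{-3/4}\sin\vartheta(z).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Jasymp}), \(zJ_\kappa(z)=I'(z)+\psi(z)\sin\vartheta(z)+\cO(z^{-3/2})\), where \(\psi(z)\ll z^{-1/2}\) and \(\psi'(z)\ll z^{-3/2}\). In this range \(\vartheta'(z)\asymp1\) and \(\vartheta''(z)\ll1/z\). So one integration by parts shows that the middle term contributes \(\cO(\alpha^{-1/2})\).
\end{proof}

A change of variables in (\ref{Mdef}) gives
\begin{equation}\label{Wint}
4\pi(-1)^{k/2}nW_n(x)=\int_{4\pi\sqrt{nx}}^{4\pi\sqrt{2nx}}zJ_\kappa(z)dz.
\end{equation}
Consequently, whenever \(nx\geq k^2/100\),
\begin{equation}\label{Wasymp}
W_n(x)=\frac{(-1)^{k/2}}{4\pi n}\big(I(4\pi\sqrt{2nx})-I(4\pi\sqrt{nx})\big)+\cO(x^{-1/4}n^{-5/4})\ll x^{1/4}n^{-3/4}.
\end{equation}

\end{document}
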